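\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Diffusion and cooperative jumps of arbitrarily many jammed particles in a one-dimensional periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffusion constant $D_N$ of $N$ repulsive Brownian particles in a ring of $N$ potential wells is studied analytically. We prove that $D_N$ is of order $1/N$ at every temperature, and we determine its activation energy at low temperature uniformly in $N$. The probability that $L$ neighboring particles jump together is shown to lie between two exponential functions of $L$ for all system sizes.
\end{abstract}
\maketitle

Particles in supercooled liquids often leave their cages in string-like groups, whose lengths are exponentially distributed in simulations~\cite{donati}. Sakaguchi introduced a minimal model of such motion, in which $N$ repulsive particles fill a ring of $N$ wells~\cite{saka}. His simulations for $N\le8$ gave a diffusion constant somewhat above the value for a rigid chain, and a sinusoidal deformation explained part of the excess. For $N=100$ he observed an exponential distribution of jump sizes, which he related to the exponential decrease of the rigid value with $N$.

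The closest rigorous result that we know is due to Swinburne, who bounded the diffusion constant of a harmonic chain from both sides~\cite{swin}. His lower bound has the activation energy of rigid motion, proportional to $N$, so the two bounds are far apart for long chains. Low-temperature asymptotics of periodic diffusions are known in fixed dimension~\cite{kozlov}. For bistable chains, there are estimates uniform in $N$ when the coupling is strong enough to synchronize the particles~\cite{sync}, and static results for exponentially long systems~\cite{oww}. Kink-gas theories predict that a long string moves by kinks, and that the formation energy of a pair is replaced by that of one kink beyond a crossover length~\cite{hl,bl,bole}. These theories assume the kink description from the start.

In this report, we derive the dependence on $N$ from the Langevin equation itself. We first give a lower bound of the correct order in $N$ at all temperatures. We then prove the crossover law by upper and lower bounds that match uniformly in $N$, for any strength of the interaction. The jump sizes are treated last.

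The model is
\begin{equation}
\frac{dx_i}{dt}=-F_0\sin(2\pi x_i)-U'(x_i-x_{i-1})+U'(x_{i+1}-x_i)+\xi_i(t),
\end{equation}
with $x_{i+N}=x_i+N$, $N\ge2$, and $\langle\xi_i(t)\xi_j(t')\rangle=2T\delta_{ij}\delta(t-t')$. The repulsive Lennard-Jones potential is $U(x)=(\epsilon/4)[(x_c/x)^6-1]^2$ for $0<x<x_c$. It vanishes for $x\ge x_c$ and is infinite for $x\le0$. The parameters $F_0,\epsilon,x_c>0$ are arbitrary. With $u_i=x_i-i$, the energy is, up to a constant,
\begin{equation}
H(u)=\sum_i\{V(u_i)+\phi(u_{i+1}-u_i)\}.
\end{equation}
Here $V(u)=a(1-\cos2\pi u)$, $a=F_0/2\pi$, and $\phi(h)=U(1+h)-U(1)-U'(1)h$ is convex and nonnegative. The results on the diffusion constant also cover the harmonic chain, $\phi(h)=\kappa h^2/2$.

Let $\beta=1/T$, and let $\mu\propto e^{-\beta H}$ be the equilibrium density, with $u$ and $u+1$ identified. Each particle has the same diffusion constant $D_N$ as the center of mass. The variational formula for reversible diffusions~\cite{var} reads
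\begin{equation}
D_N=T\inf_\Phi\langle|\nabla\Phi|^2\rangle,\qquad \Phi(u+1)=\Phi(u)+1,\label{var}
\end{equation}
where $\Phi$ is smooth with bounded gradient. By convexity, $\Phi$ may be taken invariant under cyclic relabeling. Then $\langle|\nabla\Phi|^2\rangle=N\|\partial_1\Phi\|^2$ in the norm of $L^2(\mu)$.

A single particle has the diffusion constant $D(T)=T/(\int_0^1e^{\beta V}\int_0^1e^{-\beta V})=T/I_0(\beta a)^2$~\cite{lj}, and the rigid value is $D(T/N)$. Along any rigid translation, $H$ is a sinusoid of amplitude at most $Na$. Keeping only this direction in Eq.~(\ref{var}) gives $D_N\ge D(T/N)$, as observed in Ref.~\cite{saka}. Taking the center of mass for $\Phi$ gives $D_N\le T/N$.

Our first result is that the upper bound has the correct order. Let $Q_\Lambda$ be the partition function, with potentials $V$ and $U$, of $N$ particles on a ring of integer length $\Lambda$, with $0\le x_1<1$. Then
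\begin{equation}
\frac TN\ge D_N\ge\frac{Q_{N-1}}{Q_N}\,\frac{D(T)}N\ge\frac{c(T)}N,\label{allT}
\end{equation}
where $c(T)>0$ is independent of $N$.

The proof carries a vacancy around the ring, in the spirit of the canonical path method~\cite{ds}. Draw $y$ from equilibrium on the ring of length $N-1$, and enlarge the gap ahead of particle $N$ by one. Advance the particles $N,N-1,\dots,1$ in turn by one period at unit speed. Let $J_k(x)$ be the probability density of the configuration, averaged over the turn of particle $k$. Since $\Phi$ increases by one,
\[
1=\sum_k\int J_k\,\partial_k\Phi\le\langle|\nabla\Phi|^2\rangle^{1/2}\Big(\sum_k\int J_k^2/\mu\Big)^{1/2}.
\]
No gap is ever smaller than in $y$, and $U$ is nonincreasing. Therefore
\[
J_k\le\mu\,\frac{Q_N}{Q_{N-1}}\,e^{\beta V(x_k)}\int_0^1e^{-\beta V}.
\]
Under $J_k$, the position $x_k$ is uniform modulo one. Hence $\int J_k^2/\mu\le(Q_N/Q_{N-1})T/D(T)$, which gives the middle inequality of Eq.~(\ref{allT}).

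For the last inequality, let $3N/4\le\Lambda\le N$ and $\ell=x_3-x_1$. Let $Y(\ell)$ be the integral over $x_2$, at fixed $x_1$, of the Boltzmann factors containing $x_2$. We have $Y(\ell)\le\ell$ and $Y(\ell-1)\ge c_0(\ell-5/4)_+$, where $c_0=e^{-2\beta[a+U(1/8)]}$ and $z_+=\max(z,0)$. Since $\langle\ell\rangle_{\Lambda-1}\le2$ and $3/2\le\langle\ell\rangle_\Lambda\le2$, the Schwarz inequality gives
\begin{equation}
2\frac{Q_{\Lambda-1}}{Q_\Lambda}\ge\Big\langle(\ell-1)\frac{Y(\ell-1)}{Y(\ell)}\Big\rangle_\Lambda\ge c_0\Big\langle\frac{(\ell-5/4)_+^2}{\ell}\Big\rangle_\Lambda\ge\frac{c_0}{32}.\label{Q}
\end{equation}

For the harmonic chain, we instead add $\psi=(1,\dots,1,s,0,\dots,0)$, $0\le s\le1$, to an equilibrium configuration. The elastic energy of $\psi$ is at most $\kappa$, so $H(u+\psi)+H(u-\psi)-2H(u)\le2\kappa+4a$. Thus $\int\mu(u)^2/\mu(u+\psi)\,du\le e^{\beta(2\kappa+4a)}$, and the same argument gives $D_N\ge(T/N)e^{-\beta(2\kappa+4a)}$.

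Our main result expresses $D_N$ at low temperature through static energies. Let $B_N$ be the infimum of $\max H$ over continuous paths from $u=0$ to $u=1$ on the ring. On the infinite chain, a \emph{profile} is a sequence that equals an integer $u_{-\infty}$ far to the left and an integer $u_\infty$ far to the right. Its \emph{charge} is $n(u)=u_\infty-u_{-\infty}$. Paths of profiles are continuous and move finitely many coordinates.

Let $E_\pm$ be the infimum of $H$ at charge $\pm1$; these are the energies of a vacancy and of an interstitial. Let $E_\pm+W_\pm$ be the infimum of $\max H$ over paths from a profile of charge $\pm1$ to its translate by one site. We put $E=(E_++E_-)/2$ and $W=\min(W_+,W_-)$. The result is
\begin{equation}
D_N=\frac{\exp\{-[B_N+o(1)]/T\}}{1+Ne^{-E/T}},\qquad\lim_{N\to\infty}B_N=2E+W,\label{main}
\end{equation}
\emph{where $o(1)$ tends to zero as $T\to0$, uniformly in $N$.} In particular, the mobility $ND_N/T$ has the activation energy $E+W$ when $N\to\infty$ is taken first.

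The difference from rigid motion is large even for small rings. For $x_c\le1$, consider the path on which $u_i$ is $(s-i)/4$ truncated to $[0,1]$. Its substrate energy is at most $4a$. Its interaction energy is at most $4U(3/4)$, by convexity and because stretched bonds cost nothing. For the values $F_0=0.8$, $\epsilon=0.01$, $x_c=1$ of Ref.~\cite{saka}, this gives $B_N<0.73$ for every $N$. The rigid barrier $2aN$ is already $2.04$ at $N=8$.

The proof of Eq.~(\ref{main}) needs some energy inequalities and some equilibrium estimates, after which we bound $D_N$ from above and from below. We begin with the energies. Put $G=H+(E_--E_+)n/2$, so that both unit charges have the lowest energy $E$. Denote the sitewise maximum and minimum by $\vee$ and $\wedge$. Convexity of $\phi$ gives the basic inequality of Aubry's theory~\cite{aubry},
\begin{equation}
G(u\vee v)+G(u\wedge v)\le G(u)+G(v).\label{sub}
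\end{equation}
Taking integer constants for $v$ splits $u$ into layers $(u\vee j)\wedge(j+1)$, of which $|n|$ have unit charge and the rest are neutral. Hence
\begin{equation}
G(u)\ge E|n(u)|,\qquad H(u)\le2G(u),\label{charge}
\end{equation}
and truncation at an integer level does not increase $G$. Unit charges with energy arbitrarily close to $E$ can be taken monotone: truncate, and delete the sites that do not set a new running extremum.

Fix a small $\delta>0$ with $\phi(-1+2\delta)>0$. A bond is \emph{good} if both of its sites are within $\delta$ of the same integer, called its level. Cutting at a good bond and continuing both halves by that integer changes the total $G$ by at most
\[
\zeta=\delta+2\max_{|h|\le2\delta}\phi(h).
\]
Let $\sigma(u)$ be the number of bad bonds plus the total variation of the sequence of nearest integers. Then
\begin{equation}
\sigma(u)\le C_\delta G(u).\label{size}
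\end{equation}
Indeed, each site at distance $\delta$ or more from the integers costs at least $V(\delta)$. A drop of the nearest integer by $j$ costs at least $j\phi(-1+2\delta)/2$, unless $j=1$ and the bond touches such a site. The downward variation is therefore bounded by a multiple of $H$, which also shows that $E>0$. The upward variation exceeds it by $n$, and Eq.~(\ref{charge}) completes the bound.

We turn to the equilibrium estimates. Until further notice, we follow a sequence with
\[
T\to0,\qquad N\to\infty,\qquad(E-T\ln N)_+\to b\in[0,E].
\]
We write $X\lesssim X'$ if eventually $X\le e^{C\zeta\beta}X'$ with $C$ independent of $\delta$, and $X\approx X'$ if this holds in both directions. Let $Z_N(\nu)$ be the integral of $e^{-\beta G}$ over rings with $u_{i+N}=u_i+\nu$, where $\nu=0,\pm1$ is the charge.

A \emph{piece} of length $\ell$ and charge $n$ is a sequence $w_1,\dots,w_\ell$ with $|w_1|<\delta$ and $|w_\ell-n|<\delta$, continued by $0$ and $n$ to a profile. Let $z_\ell(n)$ be the integral of $e^{-\beta G}$ over these pieces. For fixed $A,\gamma>0$ and small $T$, the pieces with $\ell\le A(1+\sigma)$ satisfy
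\begin{equation}
\sum_\ell\int T^{-2\ell}e^{\sigma-\gamma\beta G}\,dw\le(6/T^2)^A.\label{entropy}
\end{equation}
This follows from $\int e^{-\sigma}dw\le3^\ell$, because Eq.~(\ref{size}) gives $(6/T^2)^{\ell-A}e^{2\sigma}\le e^{\gamma\beta G}$.

Integration over a cube of side $2T$ gives $z_\ell(0)\ge T^\ell$ and $Z_N(\nu)\ge T^Ne^{-C\beta}$. On a ring, the proof of Eq.~(\ref{size}) gives $\sigma\le C_\delta H+1$. Therefore, for each $\gamma>0$ there is $c>0$ with
\begin{equation}
\langle e^\sigma\,1_{\sigma\ge\gamma N}\rangle_\nu\le e^{-c\beta N}.\label{exc}
\end{equation}
This is negligible compared with both $1/N$ and any $e^{-C\beta}$. By translation invariance, any fixed number of consecutive bonds are good with probability tending to one. Inserting or removing a flat stretch now gives
\[
z_{N-\ell}(n)\le e^{\beta\zeta}T^{-\ell}z_N(n),\qquad Z_N(\nu)\approx z_N(\nu)\approx z_{N-m}(\nu)
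\]
for all $\ell<N$ and each fixed $m$. Consequently, the rings in which a piece $w$ starts at a given site and lies between two distinct good bonds have weight at most
\begin{equation}
e^{3\beta\zeta}\,T^{-\ell}e^{-\beta G(w)}\,z_N(\nu-n(w))\,dw.\label{cut}
\end{equation}

We next determine the ratios $r_\pm=z_N(\pm1)/z_N(0)$. The kernel $e^{-\beta\phi(y-x)}$ is totally positive of order two, and composition preserves this property~\cite{karlin}. Thus the kernel of an open chain obeys $\mathcal K(x,y')\mathcal K(x',y)\le\mathcal K(x,y)\mathcal K(x',y')$ for $x<x'$ and $y<y'$. Integrating $x,x',y,y'$ near $0,1,n,n+1$ shows that $z_N(n)$ is log-concave in $n$. In particular, $r_+r_-\le1$. Put $\rho=e^{-\beta E}$, and call a piece between consecutive good bonds an \emph{excursion}.

Suppose that $r_+$ is the larger ratio, so that $r_-\le1$ and $z_N(n)\le z_N(0)$ for $n\le0$. Apart from the event in Eq.~(\ref{exc}), a ring with $\nu=1$ contains an excursion of positive charge. Equations (\ref{charge}), (\ref{entropy}) and (\ref{cut}) give
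\[
z_N(1)\lesssim N\sum_{j\ge1}e^{-\beta(E-\zeta)j}z_N(1-j)\lesssim N\rho\,z_N(0).
\]
The other case is symmetric, so $r_\pm\lesssim N\rho$.

For a lower bound, suppose that $r_+\le1$, so that $z_N(1+j)\le z_N(1)$ for $j\ge0$. On the ring with $\nu=1$, the same equations show that the mean absolute charge per site in negative excursions is $\lesssim\rho$. Since the total charge is one, a positive excursion starts at a given site with probability $\lesssim1/N+\rho$. On the other hand, $z_m(1)\gtrsim\rho$ for a large fixed $m$. A positive excursion therefore starts among $m$ given sites with probability $\gtrsim z_m(1)z_{N-m}(0)/Z_N(1)\gtrsim\rho/r_+$. Hence $r_+\gtrsim\min(1,N\rho)$. This is trivial if $r_+>1$, and it holds equally for $r_-$.

Together with $r_+r_-\le1$, these bounds give $r_\pm\approx\min(1,N\rho)$, and thus
\begin{equation}
Z_{N-m}(\pm1)\approx e^{-\beta b}Z_N(0),\qquad z_N(n)\le e^{-\beta(b-C\zeta)|n|}z_N(0).\label{ratio}
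\end{equation}
Let $\mathcal P$ be any family of pieces with $\ell\le A(1+\sigma)$. By Eqs.~(\ref{entropy}), (\ref{cut}) and (\ref{ratio}), the probability that a given site lies in a piece of $\mathcal P$ bounded by two good bonds is
\begin{equation}
\lesssim\exp\Big\{-\beta\inf_{w\in\mathcal P}\big[(1-C\zeta)G(w)+b|\nu-n(w)|-b|\nu|\big]\Big\}.\label{prob}
\end{equation}
The bound remains true if the event is weighted with $e^{\sigma(w)}$.

We can now bound $D_N$ from above. Let $S(\eta)$ be the set of windows $(u_1,\dots,u_M)$ that extend to a profile with
\begin{equation}
G(u)+b|n(u)|<E+W+b-\eta.\label{S}
\end{equation}
We claim that \emph{for each $\eta>0$ and large $M$, no path in $S(\eta)$ changes the mean $M^{-1}\sum u_i$ by one.}

Suppose that such paths exist for arbitrarily large $M$. We may assume that their means stay in $[0,2]$. Regard each window as a step function on $[0,1]$. Since Eq.~(\ref{size}) holds for every small $\delta$, any sequence of these windows with $M\to\infty$ has a subsequence converging in $L^1$ to an integer-valued function with a uniformly bounded number of jumps. Among all such limits choose one, $g$, with the most jumps. It has at least one, because some limit has a half-integer mean.

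Let $10\gamma$ be less than the length of every interval on which $g$ is constant. Any limit within distance $\gamma$ of $g$ has a jump near each jump of $g$, and by maximality it has no others. It therefore differs from $g$ only by displacements of the jumps by at most $\gamma$. Follow the paths from the windows approximating $g$ until their distance from $g$ first equals $\gamma$. In a limit of the end points, some jump has moved. We take it to be a jump from $0$ up to $j\ge1$. A downward jump is treated in the same way, with $W_-$ in place of $W_+$.

Choose a monotone profile $k$ from $0$ to $1$ with $G(k)\le E+\eta/4$, and let $k'\le k$ be its translate by one site. For large $M$, the interval swept by the jump contains a block of any prescribed length on which $u$ is within $\delta$ of $0$ at one end of the path and within $\delta$ of $j$ at the other. Place the nonconstant parts of $k$ and $k'$ in this block. The profile
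\[
v=(u\vee k')\wedge k
\]
depends only on the block, and it moves between $k'$ and $k$ up to errors $\delta$. By the definition of $W_+$, for small $\delta$ there is a moment at which $G(v)\ge E+W-\eta/4$. Extend $u$ at this moment to a profile satisfying Eq.~(\ref{S}). Two applications of Eq.~(\ref{sub}) give
\[
G(u)\ge G(v)+G(u\wedge k')+G(u\vee k)-2G(k).
\]
The window is still within $\gamma$ of $g$ and has a bounded number of bad bonds. So it has a good bond of level $0$ to the left of the block and one of level $j$ to the right. Cut $u\vee k$ at the former and $u\wedge k'$ at the latter. Equation (\ref{charge}), applied to the four halves, gives
\[
G(u\wedge k')+G(u\vee k)\ge E(2+|u_{-\infty}|+|u_\infty-1|)-2\zeta.
\]
Hence $G(u)\ge E+W+E|n-1|-3\eta/4-2\zeta$. Since $E|n-1|+b|n|\ge b$, this contradicts Eq.~(\ref{S}) for small $\delta$, and the claim follows.

Fix such an $M$. The set $S(\eta)$ is open and bounded modulo integer shifts. By uniform continuity of $G$ at bounded energy, it contains an $r$-neighborhood of $S(2\eta)$ for some $r>0$. Up to shifts, only finitely many of its components meet $S(2\eta)$. By the claim, no nonzero shift maps a component to itself. We can therefore label these components by integers so that $u\to u+1$ raises the label by one.

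Take the function equal to the label on these components and to $u_1$ elsewhere, and smooth it on the scale $r/2$. It is admissible in Eq.~(\ref{var}), and its gradient is bounded and vanishes on $S(2\eta)$. Averaging it over the $N$ positions of the window gives
\[
D_N\le\frac{CT}N\,\mathrm{Prob}\{(u_1,\dots,u_M)\notin S(2\eta)\}.
\]
Apply Eq.~(\ref{prob}) with $\nu=0$ to the piece between the nearest good bonds on the two sides of the window. If these bonds do not exist or coincide, use Eq.~(\ref{exc}). Letting $\delta$ and then $\eta$ tend to zero, we obtain
\begin{equation}
\limsup T\ln(ND_N)\le-(E+W+b).\label{upper}
\end{equation}

For the lower bound, we carry the more mobile defect around the ring, through all the defects already present. We assume $W=W_+$; otherwise we replace $u$ by $-u$. Fix $0<\eta<E$.

We first show that two profiles $u,u'$, both equal to $0$ left of an interval $\mathcal I$ and to $q$ right of it, are joined by a path with
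\begin{equation}
G\le\max\{G(u),G(u')\}+W+(|q|+2)\eta+2E\,1_{q<0}.\label{path}
\end{equation}
The path moves only sites within a distance of $\mathcal I$ determined by $q$ and $\eta$.

Truncating and repeating a nearly optimal path gives a kink $k^s$ from $0$ to $1$, located near $s\in\mathbb R$, with $0\le k^s\le1$ and $G(k^s)\le E+W+\eta$. For an integer $j\ge\max(0,q)$, the profile $u\vee(k^s+j)$ has charge one. Equation (\ref{sub}) then gives $G(u\wedge(k^s+j))\le G(u)+W+\eta$. As $s$ increases, this path leads from $u\wedge(j+1)$ to $u\wedge j$, whose energy is at most $G(u)$. Repeating this from above and from below, we may assume that $u$ and $u'$ take values between $0$ and $q$. This settles $q=0$.

For $q\ne0$, let $v^s$ be a path of profiles from $0$ to $q$, with values between $0$ and $q$, whose nonconstant part crosses $\mathcal I$ completely. Orient it so that $v^s\ge u,u'$ at the start and $v^s\le u,u'$ at the end. Then $u\wedge v^s$ and $u'\wedge v^s$ lead to the same profile, and
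\[
G(u\wedge v^s)\le G(u)+G(v^s)-E|q|.
\]
With $v^s=k^s$, this shows that a kink of energy at most $E+\eta$ can be moved by one site with $G\le E+W+2\eta$. Next let $\bar k$ be a monotone profile from $1$ to $0$ of energy at most $E+\eta$. The path $\bar k\vee(k^s\wedge\bar k')$ joins it to its translate $\bar k'\ge\bar k$ with $G\le3E+W+3\eta$, by Eq.~(\ref{sub}) and $G\ge0$. Taking for $v^s$ a staircase of $|q|$ separated unit steps, moved one at a time, proves Eq.~(\ref{path}).

Now choose a kink $k$ with $k_i=0$ for $i\le0$, $k_i=1$ for $i\ge m$, and $G(k)\le E+\eta$. Draw $w$ from equilibrium on the ring with $N-m$ sites and $\nu=-1$. Inserting the kink after site $j$ gives a neutral ring of $N$ sites,
\[
u^{(j)}=(\dots,w_j,\;w_j+k_1+\omega^j_1,\dots,w_j+k_m+\omega^j_m,\;w_{j+1}+1,\dots).
\]
The $|\omega^j_i|$ are independent and uniform in $[0,\delta]$, with $j$ taken modulo $N-m$. Their sign is that of $h_j=w_{j+1}-w_j$, so that $\phi(h_j-\omega^j_m)\le\phi(h_j)+\zeta$. After a full turn, $u^{(j+N-m)}$ is a cyclic relabeling of $u^{(j)}-1$. Thus $\Phi$ changes by exactly one in a turn.

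We join these configurations by paths and estimate the change of $\Phi$ along them. If, on an event $\mathcal A$, the moving configuration has density at most $\Gamma\mu$ at a given time, the Schwarz inequality gives
\begin{equation}
\mathbb E[1_{\mathcal A}|\dot u_i\,\partial_i\Phi|]\le\big(\Gamma\,\mathbb E[1_{\mathcal A}\dot u_i^2]\big)^{1/2}\|\partial_1\Phi\|.\label{schwarz}
\end{equation}

Consider first the straight path from $u^{(j)}$ to $u^{(j+1)}$, $0<t<1$, which moves $m+1$ coordinates. By convexity of $\phi$ and boundedness of $V$, it has $G\le G(w)+K_0$, where $K_0$ depends on $k$ but not on $w$ or small $\delta$. Given $w$, the variables $\omega$ give the moving coordinates a density at most $C_\delta/[t(1-t)]$. The configuration on the path determines $w$, except for $w_{j+1}$, which it determines to within $\delta$. By Eq.~(\ref{ratio}), we may take $\Gamma\lesssim e^{\beta(K_0+b)}/[t(1-t)]$. The square root of this bound is integrable in $t$.

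These paths are too costly in general, and we use them only in rare places. Put $K=2K_0+2E$, and let $m_1$ exceed the distance needed in Eq.~(\ref{path}) for all $|q|\le K/E+1$. We choose $\delta$ after these constants. Divide $w$ into pieces at those good bonds that have $m_1$ good bonds on each side. These pieces have $\ell\le1+(2m_1+1)\sigma$.

We use straight paths across pieces with $G>K$, and everywhere if there are fewer than two dividing bonds. The squared speeds are at most $C(1+|h_j|)^2\le C'e^\sigma$. Equations (\ref{exc}) and (\ref{prob}) give $\mathbb E[1_{\mathcal A}\dot u_i^2]\lesssim e^{-\beta K_0}$. These paths thus contribute $\lesssim e^{\beta b/2}\|\partial_1\Phi\|$ per site to the change of $\Phi$.

A piece $w_{j+1},\dots,w_{j'}$ with $G\le K$ and charge $n$ is crossed in one move from $u^{(j)}$ to $u^{(j')}$. We move the $m_1$ sites on each side to their integer levels, use Eq.~(\ref{path}) with $q=n+1$, and restore those sites. For small $\delta$, the energy of the ring exceeds $G(w)$ by at most
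\[
\Delta_n=E+W+(|n|+5)\eta+2E\,1_{n\le-2}.
\]
For $n\ne-1$, Eq.~(\ref{prob}) shows that such a piece starts at a given site with probability $p_n\lesssim e^{-\beta E|n|}$. For $n=-1$ we use $p_n\le1$. In every case,
\begin{equation}
p_ne^{\beta\Delta_n}\lesssim e^{\beta(E+W+7\eta)}.\label{pay}
\end{equation}
The rarity of an obstacle therefore compensates for the extra energy needed to pass it.

It remains to choose these paths with controlled densities. Fix the left level to be zero. By Eq.~(\ref{size}), the moving coordinates lie in a bounded set of bounded dimension, on which the energy is uniformly continuous. Cover it by finitely many small cubes, independently of $T$ and $N$. Split the event according to $j'-j$, $n$, and the cubes containing the initial and final points, and fix one polygonal path of the above kind for each case.

Move linearly from the initial point to an independent uniform point of its cube, translate this point along the fixed path, and move linearly to the final point. For small cubes, the energies involved change by $O(\eta)$. The fixed coordinates enter only through two bonds of energy $O(\eta)$. Given those coordinates, the initial, final and uniform points have densities at most a constant times $\sup e^{-\beta G(w)}/Z_{N-m}(-1)$, the supremum being over the case considered. The same holds during the linear motions, since one of the two independent terms has a coefficient at least $1/2$. Hence $\Gamma\lesssim e^{\beta[\Delta_n+b+O(\eta)]}$, and the speeds are bounded.

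Summing Eq.~(\ref{schwarz}) over a full turn and using Eq.~(\ref{pay}), we find
\[
1\lesssim Ne^{\beta[E+W+b+O(\eta)]/2}\|\partial_1\Phi\|,
\]
uniformly in $\Phi$. We let $\delta$ and then $\eta$ tend to zero. With Eqs.~(\ref{var}) and (\ref{upper}), this proves
\begin{equation}
T\ln(ND_N)\to-(E+W+b).\label{large}
\end{equation}

For fixed $N$, we have $T\ln D_N\to-B_N$, as in Ref.~\cite{kozlov}. Translating a small cube along a nearly optimal path gives the lower bound. Labeling the components of $\{H<B_N-\eta\}$ as above gives the upper bound. The labeling is possible because a path from $u$ to a nonzero integer shift of $u$, repeated and truncated to $[0,1]$, would join $0$ to $1$ below $B_N$.

Now choose $T_N\to0$ so fast that $T_N\ln N\to0$ and $T_N\ln D_N+B_N\to0$. Equation (\ref{large}) with $b=E$ yields $B_N\to2E+W$. Since
\[
T\ln N+(E-T\ln N)_+=E+T\ln(1+Ne^{-E/T})+O(T),
\]
Eq.~(\ref{large}) agrees with Eq.~(\ref{main}). Every sequence $(T,N)$ with $T\to0$ has a subsequence on which either $N$ is fixed or Eq.~(\ref{large}) applies. This proves Eq.~(\ref{main}), including the uniformity.

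We finally consider the sizes of the jumps. Reference~\cite{saka} took the frequency of jumps of $L$ particles to be proportional to the diffusion constant of $L$ particles. By Eq.~(\ref{allT}), the true $D_L$ decays only as $1/L$, so this argument cannot give an exponential tail. Such a tail nevertheless exists for a fixed observation time $t$. Let $d_i=x_i(t)-x_i(0)$, and let $P_L$ be the equilibrium probability that $d_1,\dots,d_L$ all exceed $\theta\in(0,1)$. The simulations used $\theta=0.8$ and $t=5$. For the Lennard-Jones model and all $1\le L\le N$, we show that
\begin{equation}
e^{-CL}\le P_L\le\exp\Big(-\frac{\theta^2L}{4Tt}\Big),\label{tail}
\end{equation}
where $C$ denotes constants independent of $L$ and $N$.

The upper bound follows from the forward-backward decomposition~\cite{lz}. The time-reversed process obeys the same Langevin equation, and subtracting the two equations cancels the forces. Thus $\sum_{i\le L}d_i$ is half the difference of two centered Gaussian variables of variance $2TtL$. The Schwarz inequality gives $\langle\exp(\lambda\sum_{i\le L}d_i)\rangle\le e^{\lambda^2TtL}$. The choice $\lambda=\theta/2Tt$ proves the bound, in fact for every $\theta>0$.

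For the lower bound we construct two distributions. If $L+3\le N/4$, take equilibrium on the ring of length $N-L-3$ with $0\le x_0<1$. Condition on $x_{L+1}-x_0\le2L+2$, which has probability at least $1/2$. Add $L+3$ to $x_{L+1},\dots,x_N$, and place each $x_i$ with $1\le i\le L$ uniformly within $(1-\theta)/4$ of $i+1$. This is the first distribution. The second is obtained by advancing these $L$ particles by one.

Both distributions have density at most $e^{CL}$ relative to equilibrium. Indeed, $Q_N/Q_{N-L-3}\le e^{CL}$ by Eq.~(\ref{Q}), the discarded coordinates have volume at most $(2L+2)^L/L!$, and the new gaps are at least $1/2$. If instead $L+3>N/4$, then $N<16L$. We then place all $N$ particles near consecutive wells and advance them all. The same density bound holds because $Q_N\le e^N$.

Identify configurations only under shifts by $AL$, with $A$ a large integer. The two relative densities $f_0,f_1$ are then at most $ALe^{CL}$. Let $g_0,g_1$ be their evolutions at time $t/2$. The Hessian of $H$ is bounded below by $-4\pi^2a$. Two solutions with the same noise, starting at $x$ and $y$, can therefore be made to meet by time $t/2$ by adding to one of them a drift of size $C|x-y|$ toward the other~\cite{atw}. Girsanov's formula bounds the relative entropy of $g_0$ with respect to $g_1$ by $CL$. Reversibility and Jensen's inequality now give
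\[
\langle f_0(x(0))f_1(x(t))\rangle=\langle g_0g_1\rangle\ge\langle\sqrt{g_0g_1}\rangle^2\ge e^{-CL}.
\]
The process thus passes from the support of $f_0$ to that of $f_1$ with probability at least $(AL)^{-2}e^{-CL}$, with $C$ independent of $A$. On this event, either $d_1,\dots,d_L>\theta$ or $|d_1|>AL/2$. The latter has probability at most $2e^{-(AL)^2/16Tt}$ by the upper bound. A large fixed $A$ completes the proof of Eq.~(\ref{tail}).

In summary, the diffusion constant of the jammed ring is of order $1/N$ at every temperature, whereas the rigid estimate is exponentially small in $N$. At low temperature, Eq.~(\ref{main}) covers all sizes. The barrier saturates at $2E+W$, and the activation energy of the mobility changes to $E+W$ when $N$ exceeds $e^{E/T}$. The probability of a joint jump of $L$ particles is bounded by exponentials on both sides. We have not determined the prefactor in Eq.~(\ref{main}) or the exact decay rate in Eq.~(\ref{tail}).

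\end{document}
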